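\documentclass[prb,aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\jj}{\hat\jmath}
\begin{document}

\title{Exact Subgap Absorption in Peierls Chains with Disorder of Any Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the optical absorption deep inside the pseudogap of the Fluctuating Gap Model without assuming that the disorder strength $g$ is small or large. We prove that the low-energy states are, apart from a vanishing fraction, those of isolated soliton-antisoliton pairs. We find the mean and the variance of the pair size and the mean square width of the two peaks. The absorption equals $\omega^{2/g}$ times a quadratic polynomial in $\ln\omega$. All three coefficients are obtained in closed form, and the remainder is smaller by a power of $\omega$.
\end{abstract}

\maketitle

\noindent keywords: Peierls systems, disorder, instanton, optical conductivity

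\vspace{0.5cm}

A half-filled chain that has undergone the Peierls distortion \cite{Peierls} is transparent to light below its gap. Static defects and slow lattice fluctuations spoil this transparency, because they create electron states at all energies and leave only a pseudogap. For the standard model of such a chain the density of these states has long been known exactly \cite{OE}. The absorption is harder to obtain, since it depends on the wave functions as well as on the levels.

In this Letter, we determine the low-frequency absorption at arbitrary disorder strength $g$. Mostovoy and Knoester \cite{MK} derived the law $\omega^{2/g}\ln^2\omega$ for $g\ll1$ by expanding around an optimal fluctuation (instanton) in the form of a soliton-antisoliton pair. They also suggested that its two-peak wave function might remain relevant at large $g$. Damle, Motrunich, and Huse \cite{DMH} found the same law in the opposite limit, using the strong-disorder renormalization group. More recently, Komissarov, Holder, and Queiroz \cite{KHQ} argued for it in general disordered chiral chains and tested it numerically, fitting the amplitude and the cutoff of the logarithm. Here we prove the law for every $g$, and we calculate exactly both its amplitude and the two lower powers of the logarithm.

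Our approach rests on the rarity of low-energy states, which holds at any finite $g$. Each such state requires a large fall of the integrated gap, just as a deep trap does in the related problem of diffusion in a random force field \cite{BCGL}. We do not look for the most probable shape of this fall. Instead, we construct approximate eigenstates for every isolated fall and average over all shapes exactly. The number of states obtained in this way matches the known density of states, which shows that almost none have been missed. A separate inequality shows that the missing ones absorb little.

The Fluctuating Gap Model \cite{Keldysh,OE}, often used for the optical spectra of Peierls materials \cite{Kim,HM,SM}, has the Hamiltonian
\begin{equation}
H=-iv_F\sigma_3\frac{d}{dx}+\sigma_1\Delta(x),\qquad \Delta(x)=\Delta_0+\eta(x),
\end{equation}
where $\Delta_0>0$ and $\eta$ is a Gaussian noise with $\langle\eta(x)\eta(y)\rangle=A\delta(x-y)$. We set $\hbar=1$, count one spin direction, and write
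\[
g=\frac{A}{v_F\Delta_0},\qquad \mu=\frac1g,\qquad \xi_0=\frac{v_F}{\Delta_0}.
\]
For a chain of length $L$ with velocity operator $\jj=v_F\sigma_3$, the optical transitions are described by the positive measure $m$ defined by
\begin{equation}
\label{m}
m(f_1,f_2)=\int f_1(E)f_2(E')\,m(dE,dE')=\lim_{L\to\infty}\frac1L\left\langle\Tr f_1(H)\,\jj\, f_2(H)\,\jj\right\rangle .
\end{equation}
At low frequency the absorption coefficient is proportional to the real part $\sigma(\omega)$ of the conductivity. As in Ref.~\cite{KLM}, we treat $\sigma$ as a measure in $\omega$. At half filling and zero temperature the Kubo formula reads
\begin{equation}
\label{Kubo}
\int_0^\omega\omega'\sigma(\omega')\,d\omega'=\pi q^2\,m\{E>0>E',\ E-E'\le\omega\},
\end{equation}
with $q$ the electron charge.

To state our result, let $\psi$ be the digamma function and put
\begin{equation}
\lambda(E)=\ln\frac{2g\Delta_0}{E}+\psi(\mu),\qquad
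w=\frac{\psi'(1)-\psi'(\mu)}{\mu-1},
\end{equation}
with $w=2\zeta(3)$ at $\mu=1$. Define
\begin{equation}
\label{main}
\sigma_0(\omega)=\frac{\pi q^2\xi_0}{\Gamma(1/g)^2}\left(\frac{\omega}{4g\Delta_0}\right)^{2/g}
\left[\lambda^2+g\lambda-\frac12\psi'(\mu+1)-w\right],\qquad \lambda=\lambda(\omega/2).
\end{equation}
We will prove that for every fixed $g>0$ and every $0<\kappa<\min(1,1/g)/6$,
\begin{equation}
\label{error}
\int_0^\omega\omega'\left[\sigma(\omega')-\sigma_0(\omega')\right]d\omega'=O\!\left(\omega^{2+2/g+\kappa}\right),\qquad\omega\to0 .
\end{equation}
In particular, $\sigma=\sigma_0+O(\omega^{2/g+\kappa/2})$ when both are averaged, with weight $\omega'$, over a window of vanishing relative width $\omega^{\kappa/2}$.

In the derivation we measure energy in units of $2g\Delta_0$ and length in units of $\xi_0/2g$. Then $v_F=1$, $\xi_0=2/\mu$, and
\[
V(x)=2\int_0^x\Delta(y)\,dy=\mu x+\sqrt2\,B(x),
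\]
where $B$ is a standard Brownian motion on the whole line. After the spinor rotation that takes $\sigma_3$ to $\sigma_2$ and preserves $\sigma_1$, we have $\jj=\sigma_2$ and
\begin{equation}
H\begin{pmatrix}u\\ v\end{pmatrix}=\begin{pmatrix}D^\dagger v\\ Du\end{pmatrix},\qquad
D=e^{-V/2}\frac{d}{dx}e^{V/2},\qquad D^\dagger=-e^{V/2}\frac{d}{dx}e^{-V/2}.
\end{equation}
With $u(0)=v(L)=0$, this defines a self-adjoint operator for every continuous $V$. The spectrum is symmetric about zero, and the number of levels per unit length between $0$ and $E$ is \cite{OE,BCGL}
\begin{equation}
\label{OE}
N(E)=\frac{1}{\pi^2\left[J_\mu^2(2E)+Y_\mu^2(2E)\right]}=\frac{E^{2\mu}}{\Gamma(\mu)^2}\left[1+O\!\left(E^{\min(1,\mu)}\right)\right],
\end{equation}
where $J_\mu$ and $Y_\mu$ are Bessel functions. We denote the leading term of the density of states by $\rho_0(E)=2\mu|E|^{2\mu-1}/\Gamma(\mu)^2$.

We first reduce the problem to a finite chain with a well-behaved $V$. Fix a small energy $\varepsilon$ and put
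\[
\Lambda=\ln(1/\varepsilon),\qquad \ell=\Lambda^3,\qquad L=\varepsilon^{-2\mu-6},\qquad \tau=\varepsilon^{\min(1,\mu)/6}.
\]
Constants $C$ may depend on $\mu$. We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le\varepsilon^{-o(1)}Y$ with a nonrandom $o(1)$. By a {\em test function} we mean a smooth $f(E)\ge0$ that vanishes for $|E|\ge\varepsilon$ and obeys $|f^{(k)}|\le C(\varepsilon\tau)^{-k}$ for $k=0,1,2$.

Cutting a chain in two changes the unitary operator $U=(H-i)/(H+i)$ by an operator of rank at most two. It therefore changes $U^k$ by at most $4|k|$ in the trace norm $\|\cdot\|_1$. Expanding $f(H)$ in powers of $U$, we see that $f(H)$ changes by at most $C\|f\|_{C^2}$ in this norm. The averages of $\Tr f(H)$ and of the trace in Eq.~(\ref{m}) are thus additive in the chain length, up to errors of this size. Hence their limits per unit length exist. For test functions they are reached at our value of $L$ with an error $O(\varepsilon^{2\mu+3})$.

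We call $V$ {\em regular} if
\begin{equation}
|V(x)-V(y)-\mu(x-y)|\le\left[\Lambda(1+|x-y|)\right]^{2/3}
\end{equation}
for all $y\in[-L,2L]$ and all $x$. Summing the Gaussian tail of the Brownian maximum over integer positions and distances shows that this fails with probability at most $CL\exp(-\Lambda^{4/3}/C)$, which is less than any power of $\varepsilon$. Irregular realizations can therefore be dropped from the average of any quantity whose second moment is bounded by a power of $L$. This includes our two traces. Indeed, on a unit cell $\Tr H^{-2}\le\exp(\max V-\min V)$, and cutting the chain into such cells shows that the number of levels in $[-1,1]$ has second moment $O(L^2)$. A regular $V$ varies by $o(\Lambda)$ over a unit length, and it satisfies
\begin{equation}
\label{rise}
V(x)-V(y)\ge\frac{\mu}{2}(x-y)\qquad\mbox{for }x-y\ge\ell .
\end{equation}
All estimates for individual realizations below refer to regular $V$.

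To locate the instantons we assign to each point $z$ a local energy,
\begin{equation}
{\cal E}(z)=\left[P(z)Q(z)\right]^{-1/2},\qquad P(z)=\int_{-\infty}^z e^{V}dx,\qquad Q(z)=\int_z^\infty e^{-V}dx .
\end{equation}
The product $PQ$ is familiar from the weighted Hardy inequality \cite{Muck}. We also put $Z_-=Pe^{-V(z)}$ and $Z_+=Qe^{V(z)}$. Consider the probability densities $e^{V}/P$ on $x<z$ and $e^{-V}/Q$ on $x>z$. Let $X_-$ and $X_+$ be their mean distances from $z$, let $W_-$ and $W_+$ be their variances, and let $R=X_-+X_+$ be the distance between their centers. By regularity, $P$ and $Q$ equal the maxima of their integrands up to factors $\varepsilon^{\pm o(1)}$, and $1/Z_\pm$, $X_\pm$, and $W_\pm$ are all $\lesssim1$.

We call $z$ {\em deep} if ${\cal E}(z)<\varepsilon$. There are then points $y\le z\le x$ with a fall $V(y)-V(x)\ge2\Lambda-o(\Lambda)$, and Eq.~(\ref{rise}) gives $x-y<\ell$. We call $z$ {\em crowded} if within a distance $20\ell$ of it there are points $y_1\le x_1\le y_2\le x_2$ such that
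\[
V(y_1)-V(x_1)+V(y_2)-V(x_2)\ge\tfrac73\Lambda .
\]
Rounding the points to integers costs $o(\Lambda)$ and leaves $O(\ell^4)$ choices. Since $\langle e^{\mu[V(y)-V(x)]}\rangle=1$ for $y\le x$, and the increments are independent, Markov's inequality gives for any unit cell
\begin{equation}
\label{prob}
{\rm Prob}(\mbox{it has a deep point})\lesssim\varepsilon^{2\mu},\qquad
{\rm Prob}(\mbox{it has a crowded point})\lesssim\varepsilon^{7\mu/3}.
\end{equation}

Let $z$ be deep and not crowded. Take $y$ to maximize $V$ on $(-\infty,z]$ and $x$ to minimize it on $[z,\infty)$. Adding a constant to $V$, we may assume $V(y)=-V(x)=V_0$, where $V_0\ge\Lambda-o(\Lambda)$. Put $h=\frac73\Lambda-2V_0$, which is positive. Because $z$ is not crowded, $V$ has no rise larger than $h$ inside $[y,x]$. For the same reason it has no fall larger than $h$ on the left of $y$ or on the right of $x$, within $20\ell$ of $z$.

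Choose a zero $z^*$ of $V$ in $[y,x]$. Let $y'$ be the last zero before $y$ and $x'$ the first zero after $x$. Both lie within $2\ell$ of $z$, and we call $I=[y',x']$ an instanton. The restrictions on rises and falls, together with Eq.~(\ref{rise}), give
\[
V\le h\ \mbox{ on }(-\infty,y']\cup[z^*,x'],\qquad V\ge-h\ \mbox{ on }[y',z^*]\cup[x',\infty).
\]
On the other hand, $e^{V_0}\lesssim P(z^*),Q(z^*)$, and $h-V_0\le-\frac23\Lambda+o(\Lambda)$. Therefore
\begin{equation}
\label{conc}
\frac{P(y')+P(x')-P(z^*)}{P(z^*)}\lesssim\varepsilon^{2/3},\qquad
\frac{Q(x')+Q(y')-Q(z^*)}{Q(z^*)}\lesssim\varepsilon^{2/3}.
\end{equation}
Thus on $I$ the weight $e^V$ is concentrated to the left of $z^*$, and the weight $e^{-V}$ to the right. Since $P(z)Q(z)\le P(x')Q(y')$, it also follows that ${\cal E}(z^*)\le2\varepsilon$.

Every deep point within $10\ell$ of $I$ lies in the interior of $I$. To see this, suppose that $t\le y'$ is such a point, with a fall from $t_1\le t$ to $t_2\ge t$. If $t_2\le y$, the fall is at most $h$. If $t_2>y$, then $V(t_1)\le h$ and $V(t_2)\ge V_0-\frac73\Lambda$, so the fall is at most $\frac53\Lambda+o(\Lambda)$. Neither is enough to make $t$ deep. The case $t\ge x'$ is symmetric.

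We now choose a maximal family of deep, uncrowded points in $[20\ell,L-20\ell]$ with mutual distances exceeding $8\ell$. Their instantons $I_1,\dots,I_n$ contain all the deep, uncrowded points of this interval. They remain disjoint when extended by $2\ell$ on both sides, and $\langle n\rangle\lesssim L\varepsilon^{2\mu}$ by Eq.~(\ref{prob}). We write $E_j$ and $R_j$ for the values of ${\cal E}$ and $R$ at the point $z^*$ of $I_j$.

Each instanton carries two approximate eigenstates. With $P_I=\int_Ie^V$ and $Q_I=\int_Ie^{-V}$, set
\begin{equation}
u=Q_I^{-1/2}\chi_u\,e^{-V/2},\qquad v=P_I^{-1/2}\chi_v\,e^{V/2},
\end{equation}
where on $I$
\[
\chi_u(t)=\frac1{P_I}\int_{y'}^te^V,\qquad \chi_v(t)=\frac1{Q_I}\int_t^{x'}e^{-V}.
\]
On $[x',x'+2\ell]$ we let $\chi_u$ return to zero with a slope proportional to $e^V$. On $[y'-2\ell,y']$ we let $\chi_v$ rise from zero with a slope proportional to $e^{-V}$. Elsewhere they vanish.

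Let $u^0=Q_I^{-1/2}e^{-V/2}$ and $v^0=P_I^{-1/2}e^{V/2}$ on $I$, and zero outside. By Eq.~(\ref{conc}), $\|u-u^0\|^2$ and $\|v-v^0\|^2$ are $\lesssim\varepsilon^{2/3}$, and $(P_IQ_I)^{-1/2}=E_j[1+\tilde O(\varepsilon^{2/3})]$. On $I$ we have exactly
\[
Du=(P_IQ_I)^{-1/2}v^0,\qquad D^\dagger v=(P_IQ_I)^{-1/2}u^0 .
\]
Outside $I$ the squared norm of $Du$ is $\big(Q_I\int_{x'}^{x'+2\ell}e^V\big)^{-1}\le e^{-\mu\ell/2}$, and the same bound holds for $D^\dagger v$. Hence the spinors $\Psi_{j\pm}=2^{-1/2}\left(u/\|u\|,\pm v/\|v\|\right)$ form an orthonormal system with
\begin{equation}
\label{quasi}
\|(H\mp E_j)\Psi_{j\pm}\|\lesssim\varepsilon^{4/3}.
\end{equation}

To find their velocity matrix elements, draw $t_u$ and $t_v$ independently with densities $(u^0)^2$ and $(v^0)^2$. Then $\chi_u(t)\chi_v(t)$ is the probability that $t_v<t<t_u$. Its integral over $I$ is the mean of $\max(t_u-t_v,0)$, which by Eqs.~(\ref{rise}) and (\ref{conc}) equals $R_j+\tilde O(\varepsilon^{2/3})$. Consequently,
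\begin{equation}
\label{dipole}
|\langle\Psi_{j+}|\jj|\Psi_{j-}\rangle|=E_jR_j+\tilde O(\varepsilon^{4/3}).
\end{equation}
The diagonal elements vanish, and so do the elements between different instantons.

Next we convert sums over instantons into averages at a single point. Differentiation with respect to $z$ gives $(\ln P)'=1/Z_-$, $(\ln Q)'=-1/Z_+$, and
\begin{equation}
\label{ode}
X_\pm'=\pm\left(\frac{X_\pm}{Z_\pm}-1\right),\qquad W_\pm'=\pm\frac{W_\pm-X_\pm^2}{Z_\pm}.
\end{equation}
Let $\phi$ be a test function, and let $G$ be one of the quantities $1$, $R$, $R^2$, $W_+$. Then $[\phi({\cal E})G]'=F_--F_+$, where $F_\pm$ collects the terms proportional to $1/Z_\pm$. Explicitly,
\begin{equation}
F_-=-\frac1{Z_-}\left[\frac12{\cal E}\phi'({\cal E})\,G+\phi({\cal E})X_-\frac{\partial G}{\partial R}\right].
\end{equation}
Both $F_\pm$ vanish at points that are not deep, and $F_\pm\lesssim1/(\tau Z_\pm)$. By Eq.~(\ref{conc}), the integrals $\int_{y'}^{z^*}dz/Z_+$ and $\int_{z^*}^{x'}dz/Z_-$ are $\lesssim\varepsilon^{2/3}$. Since $y'$ is not deep, we obtain
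\[
\int_{I_j}F_-\,dz=\int_{y'}^{z^*}(F_--F_+)\,dz+\tilde O(\varepsilon^{2/3}/\tau)=\phi(E_j)G_j+\tilde O(\tau),
\]
where $G_j=G(z^*)$. The deep points outside the instantons are either crowded or within $20\ell$ of a chain end. Their contribution per unit length is $\lesssim(\varepsilon^{7\mu/3}+1/L)/\tau\lesssim\varepsilon^{2\mu}\tau$. Stationarity then gives
\begin{equation}
\label{sum}
\frac1L\Big\langle\sum_j\phi(E_j)G_j\Big\rangle=\langle F_-\rangle+\tilde O(\varepsilon^{2\mu}\tau).
\end{equation}
On the right we have restored the irregular realizations, which is allowed because $F_-$ has a finite second moment $O(\tau^{-2})$, as the next paragraph shows.

The average $\langle F_-\rangle$ can be calculated in closed form. The triples $(Z_\pm,X_\pm,W_\pm)$ are independent and have the same distribution as the triple $(Z,X,W)$ built from $Z=\int_0^\infty e^{-V}dx$. By Dufresne's identity \cite{Dufresne,CMY}, $1/Z$ has the gamma distribution with shape $\mu$ and unit scale. Jensen's inequality gives $X^2+W\le C_k(\hat Z/Z)^{1/k}$ for every integer $k\ge1$, where $\hat Z$ is the same integral with drift $\mu/2$. Hence $X$ and $W$ have moments of all orders, and
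\[
a_k(p)=\langle Z^pX^k\rangle,\qquad b(p)=\langle Z^pW\rangle
\]
are analytic for ${\rm Re}\,p<\mu$. With $s=\mu-p$ we have $a_0=\Gamma(s)/\Gamma(\mu)$.

The process $Z_-$ obeys the It\^o equation $dZ_-=[1+(1-\mu)Z_-]dz-\sqrt2Z_-dB$. Combining it with Eq.~(\ref{ode}) and using stationarity, we find
\begin{equation}
\label{rec}
ps\,a_k(p)=(p-k)a_k(p-1)+ka_{k-1}(p),\qquad ps\,b(p)=(p-1)b(p-1)+a_2(p-1).
\end{equation}
The stochastic integrals have zero mean for ${\rm Re}\,p<\mu/2$, and the identities extend by analyticity. For $k=0$ this is the standard moment recursion \cite{CPY}. Equations (\ref{rec}) continue $a_k$ and $b$ to the strip $0<{\rm Re}\,p<\mu+1$, where they are bounded at large $|{\rm Im}\,p|$ on every closed substrip. Their only pole there is at $p=\mu$, and for $b$ it is simple.

We insert into $F_-$ the Mellin representation
\[
\phi(E)=\frac1{2\pi i}\int\hat\phi(p)E^{-2p}dp,\qquad \hat\phi(p)=2\int_0^\infty\phi(E)E^{2p-1}dE ,
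\]
taken along a vertical line with $0<{\rm Re}\,p<\mu$. This gives $\langle F_-\rangle=(2\pi i)^{-1}\int\hat\phi\,M_G\,dp$, where
\[
M_G(p)=\left\langle Z_-^{p-1}Z_+^p\left(pG-X_-\,\partial G/\partial R\right)\right\rangle .
\]
Eliminating the argument $p-1$ by means of Eq.~(\ref{rec}), we get
\begin{align*}
M_1&=ps\,a_0^2, & M_R&=2ps\,a_0a_1-a_0^2,\\
M_W&=ps\,a_0b, & M_{R^2}&=2ps\,(a_0a_2+a_1^2)-4a_0a_1 .
\end{align*}
At fixed $B$ one has $\partial_\mu\ln Z=-X$ and $\partial_\mu X=-W$. Therefore, at fixed $p$,
\begin{equation}
\label{deriv}
\partial_\mu a_0=-pa_1,\qquad \partial_\mu^2a_0=p^2a_2+pb .
\end{equation}
In terms of $S=sa_0^2=\Gamma(1+s)^2/[s\Gamma(\mu)^2]$ the result takes the form
\[
M_1=pS,\qquad M_R=-\partial_\mu S,\qquad M_{R^2}=\left(\partial_\mu^2S-2M_W\right)/p .
\]

Every term contains $a_0$ or one of its derivatives, and so decays exponentially in $|{\rm Im}\,p|$. Moreover $|\hat\phi(p)|\le C\varepsilon^{2{\rm Re}\,p}$. Moving the contour to ${\rm Re}\,p=\mu+\frac12$, we obtain
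\begin{equation}
\label{stat}
\langle F_-\rangle=\int_0^\infty\phi(E)\rho_0(E)\overline G(E)\,dE+O(\varepsilon^{2\mu+1}),
\end{equation}
where $\rho_0\overline G$ is minus the residue of $2E^{2p-1}M_G(p)$ at $p=\mu$. Taking the residue commutes with $\partial_\mu$, so that
\begin{equation}
\label{res}
\overline1=1,\qquad \overline W=\lim_{p\to\mu}\frac{b}{a_0},\qquad
\rho_0\overline R=-\partial_\mu\frac{\rho_0}{\mu},\qquad
\rho_0\overline{R^2}=\partial_\mu^2\frac{\rho_0}{\mu^2}-\frac{2}{\mu}\rho_0\overline W .
\end{equation}
The first of these relations says that the instantons have the density $\rho_0$. We have derived it without using Eq.~(\ref{OE}).

It remains to find $\overline W$. For real $p$ slightly below $\mu$,
\[
a_2+b=\int_0^\infty dx\,x^2\left\langle e^{-pV(x)}\left(Z'_x+Z''\right)^{p-1}\right\rangle ,
\]
where $Z_x'$ and $Z''$ are the integrals of $e^{V(x)-V(t)}$ over $0<t<x$ and over $t>x$. The weight $e^{-pV(x)}$ has mean $e^{-psx}$, and it changes the drift of $V$ on $[0,x]$ to $-\nu$, with $\nu=\mu-2s$. Under this weight $Z'_x$ is distributed as the integral $Z$ with drift $\nu$, truncated at $x$, and it is independent of $Z''$.

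The omitted tail $\delta Z$ has a moment of small order $r>0$ that decays as $e^{-r(\nu-r)x}$. Restoring it changes $(Z'_x+Z'')^{p-1}$ by at most $C(\delta Z/Z'')^r$ times the larger of the two values. By H\"older's inequality, the normalized average therefore converges exponentially in $x$, uniformly for $p$ near $\mu$, to
\[
\Phi=\left\langle\left(\gamma_\nu^{-1}+\gamma_\mu^{-1}\right)^{p-1}\right\rangle
=\frac{\Gamma(p+1)\Gamma(1-s)\Gamma(1+s)}{\Gamma(\mu)\Gamma(\mu-2s)} .
\]
Here $\gamma_\nu$ and $\gamma_\mu$ are independent gamma variables. To evaluate the average we used the independence of their sum and their ratio. Thus $a_2+b=2\Phi/(ps)^3+O(1)$ as $s\to0$. With $h_\mu=\psi(\mu)-\psi(1)$, expansion of the gamma functions gives
\begin{align*}
p^2(a_2+b)&=a_0\left[2s^{-2}+2h_\mu s^{-1}+h_\mu^2+\psi'(1)-3\psi'(\mu)+O(s)\right],\\
\partial_\mu^2a_0&=a_0\left[2s^{-2}+2h_\mu s^{-1}+h_\mu^2-\psi'(1)-\psi'(\mu)+O(s)\right].
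\end{align*}
By Eq.~(\ref{deriv}) the difference of these expressions is $p(p-1)b$, whence $\overline W=2w/\mu$. The case $\mu=1$ follows by continuity, since Eq.~(\ref{rec}) expresses $\overline W$ through the convergent averages $b(\mu-1)$ and $a_2(\mu-1)$. Carrying out the derivatives in Eq.~(\ref{res}), we arrive at the statistics of instantons of energy $E$:
\begin{equation}
\label{shape}
\overline R=\xi_0\lambda(E),\qquad
\overline{R^2}=\xi_0^2\left[\lambda^2+g\lambda-\frac12\psi'(\mu+1)-w\right],\qquad
\overline W=\frac{\xi_0^2w}{2g}.
\end{equation}
By reflection symmetry, the value of $\overline W$ is the same for the two peaks.

We can now show that the instantons exhaust the low-energy states. Let $\alpha=(j,\pm)$ and $E_\alpha=\pm E_j$, and let $\Pi$ be the projector on all the $\Psi_\alpha$. For a test function $f$, put $f^0=\sum_\alpha f(E_\alpha)|\Psi_\alpha\rangle\langle\Psi_\alpha|$. The spectral theorem and Eq.~(\ref{quasi}) give
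\[
\|[f(H)-f(E_\alpha)]\Psi_\alpha\|\lesssim\varepsilon^{1/3}/\tau\le\tau ,
\]
and hence $\|f(H)\Pi-f^0\|_1\lesssim n\tau$. We use the decomposition
\[
f(H)-f^0=(1-\Pi)f(H)(1-\Pi)+[f(H)\Pi-f^0]+[\Pi f(H)-f^0](1-\Pi).
\]
The first term is a positive operator, so its trace norm equals its trace, $\Tr f(H)-\Tr f^0+\tilde O(n\tau)$. By Eqs.~(\ref{OE}), (\ref{sum}), and (\ref{stat}), the averages of both $\Tr f(H)$ and $\Tr f^0$ are $L\int f\rho_0\,dE+\tilde O(L\varepsilon^{2\mu}\tau)$. We conclude that
\begin{equation}
\label{complete}
\frac1L\left\langle\|f(H)-f^0\|_1\right\rangle\lesssim\varepsilon^{2\mu}\tau .
\end{equation}
This is the precise sense in which all but a fraction $\tau$ of the states are instanton states. It allows individual eigenstates to be superpositions of distant, nearly degenerate instantons.

The remaining states could still dominate the absorption if their velocity matrix elements were much larger than $\varepsilon$. We exclude this by the inequality
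\begin{equation}
\label{vel}
\|{\cal J}\|\le8\varepsilon\ell,\qquad {\cal J}=T^{-1}\jj\,T^{-1},\qquad T=\left(1+H^2/\varepsilon^2\right)^{1/2}.
\end{equation}
To prove it, note that by Eq.~(\ref{rise}) and continuity every point of the chain lies in an interval $K\subset[0,L]$ of length at most $2\ell$ for which $P_KQ_K=\varepsilon^{-2}$. For any $\Psi=(u,v)$ in the domain of $H$, the minimum of $e^{V/2}|u|$ on $K$ is at most $Q_K^{-1/2}\|u\|_K$. The variation of $e^{V/2}u$ on $K$ is at most $P_K^{1/2}\|Du\|_K$. Treating $v$ in the same way, we have everywhere on $K$
\[
e^{V/2}|u|\le Q_K^{-1/2}\left(\|u\|_K+\varepsilon^{-1}\|Du\|_K\right),\qquad
e^{-V/2}|v|\le P_K^{-1/2}\left(\|v\|_K+\varepsilon^{-1}\|D^\dagger v\|_K\right).
\]
The random factors cancel in the product, so that
\[
|\Psi^\dagger\jj\,\Psi|\le2|uv|\le2\varepsilon\left(\|\Psi\|_K^2+\varepsilon^{-2}\|H\Psi\|_K^2\right).
\]
Integration over the chain gives $|\langle\Psi|\jj|\Psi\rangle|\le8\varepsilon\ell\,\|T\Psi\|^2$, which is Eq.~(\ref{vel}).

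We are now ready to calculate the absorption. If $f_1$ and $f_2$ are test functions, so are $\tilde f_i=(1+E^2/\varepsilon^2)f_i$, and
\[
\Tr f_1(H)\,\jj\,f_2(H)\,\jj=\Tr\tilde f_1(H)\,{\cal J}\,\tilde f_2(H)\,{\cal J}.
\]
By Eqs.~(\ref{complete}) and (\ref{vel}), replacing each $\tilde f_i(H)$ by $\tilde f_i^0$ changes the average per unit length by $\tilde O(\varepsilon^{2+2\mu}\tau)$. The trace then becomes
\[
\sum_{\alpha\beta}f_1(E_\alpha)f_2(E_\beta)\left|\langle t_\alpha\Psi_\alpha|{\cal J}|t_\beta\Psi_\beta\rangle\right|^2,\qquad t_\alpha=\left(1+E_\alpha^2/\varepsilon^2\right)^{1/2}.
\]
Equation (\ref{quasi}) implies $\|(T-t_\alpha)\Psi_\alpha\|\lesssim\varepsilon^{1/3}$. Also $\|T\Pi\|\le C$, because $H$ is local and the instantons have disjoint supports. The matrix in the last sum therefore differs from $\langle T\Psi_\alpha|{\cal J}|T\Psi_\beta\rangle=\langle\Psi_\alpha|\jj|\Psi_\beta\rangle$ by $\tilde O(\varepsilon^{4/3}n^{1/2})$ in the Hilbert-Schmidt norm. Both matrices have Hilbert-Schmidt norm $\tilde O(\varepsilon n^{1/2})$, so exchanging them changes the sum by $\tilde O(\varepsilon^{7/3}n)$. We then use Eq.~(\ref{dipole}), followed by Eqs.~(\ref{sum}) and (\ref{stat}) with $G=R^2$, and obtain
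\begin{equation}
\label{anti}
m(f_1,f_2)=\int_{-\infty}^\infty f_1(E)f_2(-E)\,E^2\rho_0(E)\,\overline{R^2}(|E|)\,dE+\tilde O(\varepsilon^{2+2\mu}\tau).
\end{equation}

Since $m$ is positive, Eq.~(\ref{anti}) also holds when $f_1$ and $f_2$ are indicators of intervals in $[-\varepsilon/2,\varepsilon/2]$. Indeed, an indicator can be enclosed between test functions that differ on a set of length $O(\varepsilon\tau)$, and the weight in the integral is $\lesssim\varepsilon^{1+2\mu}$. Take $\varepsilon=2\omega$. The triangle in Eq.~(\ref{Kubo}) contains the square $(0,\omega/2]\times[-\omega/2,0)$. It is contained in the union of $[0,\omega/2]\times[-\omega,0]$ and $[\omega/2,\omega]\times[-\omega/2,0]$. These two bounds have the same main term, so that
\begin{equation}
\int_0^\omega\omega'\sigma(\omega')\,d\omega'=\pi q^2\int_0^{\omega/2}E^2\rho_0(E)\,\overline{R^2}(E)\,dE+\tilde O(\omega^{2+2\mu}\tau).
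\end{equation}
The main term corresponds to $\sigma_0(\omega)=\frac{\pi}{8}q^2\omega\,\rho_0(\omega/2)\,\overline{R^2}(\omega/2)$. Inserting Eq.~(\ref{shape}) and restoring the units gives Eqs.~(\ref{main}) and (\ref{error}), which completes the proof.

Let us compare this result with the earlier calculations. For $g\to0$ we have $\overline R\to\xi_0\ln(2\Delta_0/E)$, the variance of $R$ vanishes, and $\overline W\to\pi^2\xi_0^2/12$. The last value is the variance of the profile $\cosh^{-2}(x/\xi_0)$, so we recover the saddle-point instanton of Ref.~\cite{MK}. The ratio of the exact leading amplitude to the saddle-point one is $2\pi\mu^{2\mu-1}e^{-2\mu}/\Gamma(\mu)^2$. It tends to one at weak disorder, equals $2\pi/e^2$ at $g=1$, and falls as $2\pi/g$ at strong disorder. For $g\gg1$ at fixed $A$, the amplitude in Eq.~(\ref{main}) is proportional to $\Delta_0$, in agreement with Ref.~\cite{DMH}. At no finite $g$ is the polynomial in Eq.~(\ref{main}) a perfect square, since $w>0$. The form $\ln^2(\Omega/\omega)$ used in Refs.~\cite{MK,DMH,KHQ} can thus reproduce the linear term by a choice of $\Omega$, but it then misses the constant one.

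Equation (\ref{anti}) also shows that, up to a power-law correction, all the low-energy oscillator strength lies in transitions between opposite energies. Such a distribution cannot result from factorizing the average of two Green functions, which confirms the objection raised in Ref.~\cite{MK} against that approximation \cite{Kim,SM}.

In summary, the states deep inside the pseudogap consist of two peaks at every finite disorder strength. Their mean square width is independent of energy, and their separation is $\xi_0\ln(\Delta_0/E)$ to leading order, with a relative fluctuation that vanishes as $E\to0$. Between the peaks $V$ falls, to leading order, by $2\ln(\Delta_0/E)$. The mean gap there is therefore $-\Delta_0$ for all $g$, as it is for a soliton-antisoliton pair. Configurations of several instantons contribute to the absorption only at a higher power of $\omega$. This remains true for $g>2$, where the density of states diverges at the center of the band.

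Our proof applies at fixed $g$ as $\omega\to0$. Its constants are not uniform in $g$, and we do not expect the bound on $\kappa$ to be optimal. It controls $\sigma$ on narrow frequency windows, and not at individual frequencies. For large $g$ the instantons are dilute only when $\ln(g\Delta_0/\omega)\gg g$. The crossover at higher frequencies to the gapless chain, with its Dyson singularity \cite{Dyson}, has been described by the renormalization group \cite{DMH} and is not covered by Eq.~(\ref{main}).

\begin{thebibliography}{99}

\bibitem{Peierls} R.~E.~Peierls, {\em Quantum Theory of Solids} (Clarendon, Oxford, 1955).

\bibitem{OE} A.~A.~Ovchinnikov and N.~S.~Erikhman, Sov. Phys. JETP {\bf 46}, 340 (1977).

\bibitem{MK} M.~V.~Mostovoy and J.~Knoester, {\em Instanton in disordered Peierls systems}, arXiv:cond-mat/9710038; {\em Instanton calculation of the density of states of disordered Peierls chains}, arXiv:cond-mat/9805085.

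\bibitem{DMH} K.~Damle, O.~Motrunich, and D.~A.~Huse, Phys. Rev. Lett. {\bf 84}, 3434 (2000); O.~Motrunich, K.~Damle, and D.~A.~Huse, Phys. Rev. B {\bf 63}, 134424 (2001).

\bibitem{KHQ} I.~Komissarov, T.~Holder, and R.~Queiroz, {\em Quantum critical dynamics induced by topological zero modes}, arXiv:2502.12233.

\bibitem{BCGL} J.-P.~Bouchaud, A.~Comtet, A.~Georges, and P.~Le~Doussal, Ann. Phys. (N.Y.) {\bf 201}, 285 (1990).

\bibitem{Keldysh} L.~V.~Keldysh, Sov. Phys. JETP {\bf 18}, 253 (1964).

\bibitem{Kim} K.~Kim, R.~H.~McKenzie, and J.~W.~Wilkins, Phys. Rev. Lett. {\bf 71}, 4015 (1993).

\bibitem{HM} R.~Hayn and J.~Mertsching, Phys. Rev. B {\bf 54}, R5199 (1996).

\bibitem{SM} B.~Starke and J.~Mertsching, Synth. Met. {\bf 76}, 217 (1996).

\bibitem{KLM} A.~Klein, O.~Lenoble, and P.~M\"uller, Ann. Math. {\bf 166}, 549 (2007).

\bibitem{Muck} B.~Muckenhoupt, Studia Math. {\bf 44}, 31 (1972).

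\bibitem{Dufresne} D.~Dufresne, Scand. Actuar. J. {\bf 1990}, 39 (1990).

\bibitem{CMY} A.~Comtet, C.~Monthus, and M.~Yor, J. Appl. Probab. {\bf 35}, 255 (1998).

\bibitem{CPY} P.~Carmona, F.~Petit, and M.~Yor, in {\em Exponential Functionals and Principal Values Related to Brownian Motion}, ed. M.~Yor (Rev. Mat. Iberoamericana, Madrid, 1997), p.~73.

\bibitem{Dyson} F.~J.~Dyson, Phys. Rev. {\bf 92}, 1331 (1953).

\end{thebibliography}
\end{document}
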